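\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\def\C{\mathbf C}\def\Q{\mathbf Q}\def\PP{\mathbb P}\def\KK{\mathbb K}
\def\cA{\mathcal A}\def\Bir{\mathsf{Bir}}\def\ord{\operatorname{ord}}
\newcommand{\summary}[1]{\begin{center}\begin{minipage}{12cm}\sl #1\end{minipage}\end{center}\medskip}

\begin{document}
\title{Algebraic growth of the space Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_{\le d}$ be the total number of irreducible components of the varieties of birational transformations of $\PP^3_\C$ of bidegree $(d_1,d_2)$, for $d_1,d_2\le d$. We prove that
$$Ad\le \ln N_{\le d}\le Bd(\ln d)^3$$
for two constants $A,B>0$ and all large $d$. So the algebraic growth, which is intermediate for the plane, is exponential for space, up to a logarithmic factor in the exponent. The upper bound comes from an effective form of the Sarkisov program: apart from one fibrewise transformation of one conic bundle, these maps depend on only $O(d\ln d)$ parameters.
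\end{abstract}
\maketitle

\section{Introduction}

\subsection{The plane}
Calabri, Cantat, Massarenti, Maucourant and Mella \cite{CCMMM} counted the irreducible components of the varieties of plane Cremona maps of degree at most $d$. They found that the double logarithm of this number has order $\sqrt{\ln d}$. For an arbitrary projective variety they proposed to count components by the degree of the graph, and called the result the \emph{algebraic growth}. They asked what happens for Cremona groups of higher rank, and whether some variety has exponential growth.

\subsection{The space Cremona group}
The \emph{bidegree} of $f\in\Bir(\PP^3_\C)$ is $(d_1,d_2)=(\deg f,\deg f^{-1})$. It determines the homology class of the graph, whose degree is $2+3(d_1+d_2)$. The maps of a given bidegree form a quasi-projective variety $\Bir_{d_1,d_2}$. Let $N_{\le d}$ be the total number of irreducible components of these varieties for $d_1,d_2\le d$.

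\begin{mthm}\label{A}
There are constants $A,B>0$ such that, for all large $d$,
$$\exp(Ad)\le N_{\le d}\le \exp\big(Bd(\ln d)^3\big).$$
In particular $\ln\ln N_{\le d}\sim\ln d$.
\end{mthm}

Graphs are treated here as cycles, with no further stratification by Hilbert polynomial. In the plane, this is exactly the count made in \cite[Theorem B]{CCMMM}. Counting with only $\deg f$ fixed is a different problem, which is not settled here (see Section~\ref{questions}).

\subsection{Parameters}
The Jonqui\`eres maps of bidegree $(d,d)$ form a family of dimension about $2d^2$. A count based on B\'ezout's theorem and on the number of parameters therefore cannot go below $\exp(d^2)$. The point is that almost all parameters of a large family come from a single conic bundle, and that those parameters are linear.

\begin{mthm}\label{B}
There is a constant $C$ with the following property. Let $W$ be a component of $\Bir_{d_1,d_2}$, where $d_1,d_2\le d$ and $d\ge2$, with $\dim W>Cd\ln d$. For general $f\in W$ there is a fibration $\pi\colon\PP^3\dashrightarrow S$ in rational curves such that the elements of $W$ of the form $f\circ g$, with $\pi\circ g=\pi$, fill a subset of codimension at most $Cd\ln d$.
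\end{mthm}

\subsection{Earlier work and strategy}
Components have been classified in low degree: see \cite{PRV} for quadratic maps of $\PP^3$, \cite{DH} for cubic maps of several bidegrees, and \cite{GM} for quadratic maps of $\PP^4$.

The lower bound encodes an $n\times n$ incidence matrix in a map of degree $O(n^2)$. It uses the classical fact that double curves of very negative genus cannot be smoothed (compare \cite{No}).

For the upper bound we follow the boundary of the set of pseudo-effective divisors $K+aH+bH'$, where $H$ and $H'$ are the plane classes of the source and the target. This is the point of view of Hacon and M\textsuperscript{c}Kernan on the Sarkisov program \cite{HM}. The idea that boundedness of Fano varieties leaves only conic bundles to carry the complexity comes from \cite{BLZ,BCDP}. What has to be added is quantitative. We cross this boundary in $O(\ln d)$ steps, and show that all steps but one need $O(d)$ parameters.

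\section{Preliminaries}
\summary{We explain how parameters are counted, and reduce the upper bound to a parametrization theorem.}

\subsection{Conventions}
Throughout, $f$ has bidegree $(d_1,d_2)$ with $d_1,d_2\le d$. It identifies the function fields of the source and the target with one field $\KK$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$, and those denoted by $C$, are absolute. For divisors, $L\le L'$ means that $L'-L$ is pseudo-effective. A product of base point free classes is represented by a general complete intersection. We use Siu's inequality \cite[Theorem 2.2.15]{La}: if $L,P$ are nef on a threefold and $P^3>0$, then
\begin{equation}\label{siu}
L\le 3\,\frac{L\cdot P^2}{P^3}\,P .
\end{equation}

\subsection{Cost}
We attach to $f$ various polynomials, of degree $d^{O(1)}$ in $O(1)$ variables, and identify them with their coefficients. We say that $v$ is obtained from $u$ at \textbf{cost} $c\ge1$ if there is a list of $d^{O(c)}$ polynomial maps of degree $d^{O(1)}$, independent of $f$, such that $v=\Omega(u,\tau)$ for some $\Omega$ in the list and some $\tau\in\C^{O(c)}$. Data already obtained are called \textbf{known}.

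Choosing $c$ integers of size $d^{O(1)}$ costs $c$. So does choosing a vector in a known space of dimension $c$. The kernel of a known matrix costs $1$. Indeed, choose the rank $r$, choose from a fixed general list a change of bases which makes the leading $r\times r$ minor non-zero, and apply Cramer's rule. Hence resultants, greatest common divisors, compositions and inverses of birational maps cost $1$.

\begin{lem}\label{taylor}
Let $\gamma\in\C[[v_0,v_1,v_2]]$ be a root of a known non-zero polynomial $\Phi(v,Y)$. The Taylor coefficients of $\gamma$ up to order $d^{O(1)}$ cost $1$.
\end{lem}
\begin{proof}
Make $\Phi$ squarefree. Each derivative $\partial^\alpha\gamma$ is then a known rational function $R_\alpha(v,\gamma)$. Eliminate $Y$ between $\Phi$ and $U-\sum\omega_\alpha R_\alpha(v,Y)$. Restrict $v$ to a general line through $0$, and let $P(\omega,U)$ be the coefficient of lowest order. The resultant is a product of linear forms in $(\omega,U)$ over Puiseux series, so $P$ is a product of linear forms. One of them is $U-\sum\omega_\alpha\partial^\alpha\gamma(0)$; let $m$ be its multiplicity. Take for the $\omega_\alpha$ distinct powers of one general number, and choose $U$ so that this factor vanishes. No other factor vanishes there, and
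$$\partial^\alpha\gamma(0)=-\partial_{\omega_\alpha}\partial_U^{m-1}P\,/\,\partial_U^mP .$$
The inverse of the denominator is one more parameter.
\end{proof}

Present $\KK$ by a known hypersurface $\{\Phi=0\}\subset\mathbb A^4$. A \textbf{frame} for a divisorial valuation $E$ is a triple of algebraic functions such that, for some extension of $\ord_E$, $v_0$ has positive order and $v_1,v_2$ have algebraically independent residues. At a general point of $E$, algebraic functions have Laurent expansions in $v_0^{1/e}$, $v_1-c_1$, $v_2-c_2$. By B\'ezout's theorem, orders of vanishing can be read on $d^{O(1)}$ terms. So, given a frame, Lemma~\ref{taylor} provides at cost $1$ the linear conditions $\ord_E\ge m$ on polynomials in $O(1)$ algebraic functions with known equations.

A sequence of $r$ blow-ups of $\PP^1\times\PP^1$, at base points of curves of degree $d^{O(1)}$, costs $r$. Indeed, each exceptional curve is given by a truncated Puiseux expansion with a variable last coefficient, and each blow-up adds at most one coefficient. These expansions also provide frames.

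\begin{lem}\label{RR}
Let $Y$ be a normal projective model of $\KK$, with a known smooth open subset $U=\{\Phi=0,\ \xi\ne0\}$. Suppose that $Y\setminus U$ has $c$ components, with known frames. Let $\cA$ be a linear system of bounded dimension and degree $d^{O(1)}$, and suppose that $k\cA$ is trivial on $U$, with $k=O(1)$. Then the map defined by $\cA$ costs $c+h^0(Y,k\cA)$.
\end{lem}
\begin{proof}
Represent $k\cA$ by a divisor supported on $Y\setminus U$. This takes $c$ integers of size $d^{O(1)}$. Its sections have the form $P/\xi^e$, where $e$ and $\deg P$ are $d^{O(1)}$, and they are cut out by orders along the $c$ components. If $\phi_0,\phi_1,\dots$ is a basis of $\cA$, choose in this space the sections $\phi_i\phi_0^{k-1}$.
\end{proof}

\subsection{Bounded objects}\label{bounded}
An object over $\C(t)$ is \textbf{bounded of height} $\theta\ge1$ if it is defined by $O(1)$ polynomials of degree $O(1)$ in $O(1)$ variables, whose coefficients have degree $O(\theta)$ in $t$. It costs $\theta$. Over $\C$ we just say bounded. For example, functions whose polar classes are $\lesssim A$ satisfy relations of this kind if $A$ is nef, $A^2\cdot[t]\lesssim1$ and $A^3\lesssim\theta$. Here $[t]$ is the class of a fibre of $t$.

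Constructions that can be made in algebraic families, up to finitely many choices, preserve this property. This applies to resolutions, blow-ups, general projections and components of Chow varieties of bounded degree. On a geometrically rational variety of this kind, there is a divisor of the same kind off which a bounded multiple of every divisor class is trivial: take generators of the geometric class group, and their norms. A curve of genus $0$ of this kind has a parametrization of the same kind, by the count of unknowns that proves Tsen's theorem.

\subsection{The main intermediate statement}

\begin{thm}\label{param}
There is a list of $\exp(O(d\ln^2d))$ polynomial maps $\Omega(\tau,\lambda)$ of degree $d^{O(\ln d)}$, with $\tau\in\C^\delta$ and $\delta=O(d\ln d)$, whose values are quadruples of forms of degree $d^{O(1)}$, with the following property. For each $f$ there are $\Omega,\tau,\lambda_0$ such that:
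\begin{enumerate}
\item $\Omega(\tau,\lambda_0)$ represents $f$;
\item for general $\lambda$, $\Omega(\tau,\lambda)$ represents a Cremona map of the same bidegree;
\item either $\Omega$ does not depend on $\lambda$, or all Cremona maps $\Omega(\tau,\lambda)$ have the form $f\circ g$ with $\pi\circ g=\pi$, for one fibration $\pi$ in rational curves.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{B} and of the upper bound in Theorem~\ref{A}]
Consider two conditions on a quadruple $P$. The first is that $P\wedge Q=0$ for a non-zero quadruple $Q$ of degree $d_1$. The second is that $Q'(P(x))\wedge x=0$ for a non-zero $Q'$ of degree $d_2$. Both say that a matrix drops rank. So the set of $\tau$ for which $\Omega(\tau,\lambda)$ satisfies them for all $\lambda$ is defined by equations of degree $d^{O(\ln d)}$. By B\'ezout's theorem \cite[\S12.3]{Fu}, it has at most $\exp(O(\delta\ln^2d))$ components $T$.

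On $T\times\{\lambda\}$, impose that $\Omega$ is dominant and that the two conditions fail in degrees $d_1-1$ and $d_2-1$. This defines an irreducible open set, possibly empty, which maps to $\Bir_{d_1,d_2}$. By (1) and (2) the images cover $\Bir_{d_1,d_2}$. This gives the upper bound.

For Theorem~\ref{B}, the $\tau$ whose family meets $W$ in codimension greater than $\delta$ account only for a non-dense subset of $W$. Now apply (3).
\end{proof}

\section{Constructing many components}
\summary{We encode an incidence matrix in a Cremona map and show that it survives deformation. This proves the lower bound in Theorem~\ref{A}.}

\subsection{The construction}
Fix a large integer $\mu$, let $n\gg\mu$, and put $a=\mu n$. Implied constants do not depend on $\mu$. Let $I\subset\{1,\dots,n\}^2$ have at least three elements in each row and column. There are at least $2^{n^2-1}$ such sets.

Let $V=(\PP^1)^3$, with coordinates $t=T_1/T_0$, $x=X_1/X_0$, $y=Y_1/Y_0$. Choose general numbers $c_1,\dots,c_n$, general M\"obius maps $\varphi_1,\dots,\varphi_n$, and a general form $\chi(t,x)$ of bidegree $(3a,1)$. The curves
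$$C_0=\{Y_0=\chi=0\},\qquad C_j=\{x=jt,\ y=\varphi_j(t)\}\quad(1\le j\le n)$$
are disjoint. Let $\kappa_j(t)$ be a general rational function with simple poles exactly at the points $c_i/j$ with $(i,j)\in I$. Let $\widetilde C_j$ be the double structure on $C_j$ which, in the fibres of $t$, has slope $dy/dx=\kappa_j\varphi_j'/j$. Thus
\begin{equation}\label{code}
(i,j)\in I\iff \text{the direction of $\widetilde C_j$ at $x=c_i$ is $\partial_y$}.
\end{equation}

We list some forms that vanish on $\mathcal C=C_0\cup\bigcup\widetilde C_j$. Let $\eta_j$ be the equation of $y=\varphi_j(t)$, and put $\Xi=\prod(x-jt)$ and $\Pi=\prod\eta_j$. Let $\psi_j$ be the numerator of $y-\varphi_j-(\kappa_j\varphi_j'/j)(x-jt)$. Then
\begin{equation}\label{forms}
Y_0\Xi^2,\qquad Y_0\Pi^2,\qquad \chi\Pi^2,\qquad \psi_jY_0\Pi^2/\eta_j^2
\end{equation}
vanish on $\mathcal C$. Next, Hermite interpolation in $t$ over $\C(x)$ gives a polynomial $Q(x)y-P(t,x)$ of degree $O(n)$ that vanishes on all $\widetilde C_j$. Here $Q=x^{2n}\prod(x-c_i)\prod(x-j\varphi_j^{-1}(\infty))^2$. Multiply it by $\chi$, and lower the degree in $t$ modulo $\Xi^2$. We obtain a form $\Phi^*=\chi Qy-P^*$ of tridegree $(3a,O(n),1)$ that vanishes on $\mathcal C$.

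Let $\Phi_0,\Phi_1,\Psi_0,\Psi_1$ be general forms vanishing on $\mathcal C$, of tridegrees
$$(3a+1,a,1),\quad(3a,a+1,1),\quad(4a+1,1,a),\quad(4a,1,a+1).$$
They define birational maps $V\dashrightarrow\PP^3$,
\begin{equation}\label{shape}
\begin{aligned}
\alpha&=[\Phi_0X_0:\Phi_0X_1:\Phi_1T_0:\Phi_1T_1],\\
\beta&=[\Psi_0Y_0:\Psi_0Y_1:\Psi_1T_0:\Psi_1T_1],
\end{aligned}
\end{equation}
and we set $f_I=\beta\circ\alpha^{-1}$.

The irreducible surfaces $\Phi_1=0$ and $\Phi_0=0$ are birationally the exceptional divisors over two skew lines $L_t,L_x$ of the source. These lines are the axes of the pencils $t$ and $x$. Every other surface contracted by $\alpha$ is ruled by lines in the $y$-direction. The same holds for $\beta$ with $x$ and $y$ exchanged. No surface is contracted by both maps.

The last three kinds of forms in \eqref{forms} cut out $\mathcal C$ together with finitely many lines in the $x$-direction. No such line lies on both $Y_0\Xi^2=0$ and $\Phi^*=0$. Hence, up to finitely many points, any three of $\Phi_0,\Phi_1,\Psi_0,\Psi_1$ cut out exactly $\mathcal C$.

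\begin{lem}\label{numbers}
\begin{enumerate}
\item $\deg f_I\le4a^2+O(a)$ and $\deg f_I^{-1}\le5a^2+O(a)$.
\item The general fibres of $\Phi_1=0$ and $\Phi_0=0$ over their lines have degrees $3a^2+O(a)$ and $a^2+O(a)$ in the target. Those of $\Psi_1=0$ and $\Psi_0=0$ have degrees $4a^2+O(a)$ and $a^2+O(a)$ in the source.
\item The linear system of $f_I$ has multiplicity $O(an)$ along every line joining $L_t$ to $L_x$. The analogous statement holds for $f_I^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertions (1) and (2) follow from the tridegrees, since the fibres meet $\mathcal C$ with total multiplicity $O(a)$.

For (3), restrict the linear system to the exceptional divisor $\PP^1_t\times\PP^1_x$ over $L_t$. It suffices to show that $\operatorname{Res}_y(\Phi_1,\Psi_1)$ has multiplicity $O(an)$ at every point. By semicontinuity we may take for $\Psi_1$ the product of $Y_0\Pi^2$ and of general linear forms in one variable each. We are then reduced to $a+1$ resultants of $\Phi_1$ with forms linear in $y$. For each of them, specialize $\Phi_1$ to the product of a general form in $x$ and of $\Phi^*+Y_0\Xi^2\omega$, with $\omega$ general. The resultant of this last factor has degree $O(n)$ in $x$ and contains no fibre of $t$ twice. So its multiplicities are $O(n)$. For the inverse, exchange the roles, taking for $\Psi_1$ a general multiple of $Y_0\Pi^2$.
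\end{proof}

\subsection{Deformations}
Let $W$ be a component of $\Bir_{d_1,d_2}$ containing $f_I$, and let $g$ be its geometric generic point. Specialize $g$ to $f_I$ over a discrete valuation ring $R$, which we extend when necessary. The bidegree is constant, so $g^{-1}$ specializes to $f_I^{-1}$.

\smallskip\noindent\textbf{Step 1. The four lines persist.}
The surface $\Phi_1=0$ gives a reduced component of the Jacobian of $f_I^{-1}$. It lies in the limit of a reduced component of the Jacobian of $g^{-1}$. That component has discrepancy $1$, so it is the exceptional divisor of the blow-up of a curve $L_t^g$. Its fibres specialize to cycles containing those of $\Phi_1=0$. Hence the system of $g$ has multiplicity at least $3a^2-O(a)>d_1/2$ along $L_t^g$, and $L_t^g$ is a line.

In the same way we get a curve $L_x^g$ of multiplicity at least $a^2-O(a)$, whose limit contains $L_x$. On the planes through $L_t^g$, and on those through $L_t$, the residual systems have degree at most $a^2+O(a)$. So $L_x^g$ meets a general plane of the pencil just once off the axis. Suppose its limit were not $L_x$. By connectedness, the limit would have a component that meets $L_x$ and lies in a plane through $L_t$. By its multiplicity this component is a line, and this contradicts Lemma~\ref{numbers}(3) when $\mu$ is large. Thus $L_x^g$ is a line. The two lines of the target are treated identically.

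\smallskip\noindent\textbf{Step 2. The shape \eqref{shape} persists.}
Let $\mathcal V$ be the open subset of the graph over $R$ where one of the two projections is a local isomorphism. It is smooth over $R$. The general lines of $V$ in the three directions lie in $\mathcal V$ and have trivial normal bundles, so they deform.

The four lines of Step~1 define pencils $t,x$ on the source and $t',y$ on the target. Once the four exceptional divisors are subtracted, these pencils are base point free along the deformed lines, so their degrees on these lines are unchanged. It follows that $(t,x,y)$ is birational, that $t'$ is a M\"obius function of $t$, and that the tridegrees of $\alpha$ and $\beta$ are unchanged. In suitable coordinates, $g$ is therefore given by \eqref{shape}, with forms $\Phi_i^g,\Psi_i^g$ that specialize to $\Phi_i,\Psi_i$.

Near a general point of $\Phi_1=0$, $\mathcal V$ is the blow-up of the axis of $t$. So the general lines meeting this axis also lift to $\mathcal V$. Hence $g$ and $f_I$ have the same degree on the planes $t=\mathrm{const}$.

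\smallskip\noindent\textbf{Step 3. The curve $\mathcal C$ persists.}
On the generic fibre of $t$, consider general members of the two nets that define $\alpha$ and $\beta$. By Step~2, their total intersection number and their number of moving intersection points are unchanged. So the common base scheme persists, with length $1$ near $C_0$ and length $2$ near each $C_j$. The limits of these curves have no further components, since the four forms cut out no curve but $\mathcal C$.

Thus $C_0$ deforms to a section on which $y$ is constant. Normalize this constant to $\infty$, and let $\chi^g$ be the equation of the section. Since $\chi^g$ and $\Phi_1^g$ have the same degree in $t$,
\begin{equation}\label{Q}
\partial_y\Phi_1^g=\chi^g(t,x)\,Q^g(x),\qquad \deg Q^g\le a .
\end{equation}
By \eqref{code} and the existence of $\Phi^*$, each $c_i$ is a simple root of the specialization of $Q^g$. It lifts to a unique root $c_i^g$.

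The direction of $\widetilde C_j$ is a subbundle of $\mathcal O(2)^{\oplus2}$ of degree $2-\deg\kappa_j$. So $\mathcal O_{\widetilde C_j}$ has Euler characteristic $\deg\kappa_j\ge3$. Embedded points only increase this number, and for a reduced curve with at most two components it is at most $2$. Therefore $\widetilde C_j$ deforms to a double structure $\widetilde C_j^g$ on a section.

\smallskip\noindent\textbf{Step 4. The matrix persists.}
By \eqref{forms}, the differential of $\Psi_1$ in $(x,y)$ is non-zero at the point $x=c_i$ of $C_j$. So the direction of the double structure varies regularly near this point in the family over $R$. If $(i,j)\notin I$, it is not $\partial_y$ at $x=c_i^g$. If $(i,j)\in I$, it equals $\partial_y$ at some nearby point. There $\partial_y\Phi_1^g=0$, and \eqref{Q} forces $x=c_i^g$. Hence \eqref{code} holds for $g$.

\subsection{The lower bound}
We can now recover $I$ from $g$ by choosing four lines in the base loci of $g$ and $g^{-1}$, numbering the $n$ double curves, and choosing $n$ roots of $Q^g$. So $W$ contains $f_I$ for at most $n^{O(1)}\,n!\,a^n$ sets $I$. Consequently
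$$\ln N_{\le 6\mu^2n^2}\ge n^2\ln2-O(n\ln a),$$
which proves the lower bound in Theorem~\ref{A}.

\section{The adjoint polygon}
\summary{We place $O(\ln d)$ nodes on the boundary of the region where $K+aH+bH'$ is pseudo-effective, and attach a chart to each node.}

\subsection{Two external results}
The first is due to Birkar \cite[Theorems 1.2--1.4]{Bi}, the second to Popa and Schnell \cite[Variant 1.6]{PS}.

\smallskip\noindent\textbf{Boundedness.}
\emph{Let $(Z,\Delta)$ be a projective $\frac12$-lc pair of dimension at most $3$. Let $p\colon Z\to T$ be a contraction such that $-K_Z$ is big over $T$ and $K_Z+\Delta\sim_\Q p^*L$. Assume that $A_T-L$ is ample for a very ample $A_T$ of bounded degree. Then $Z$ and $p$ are bounded. Moreover there is a uniform $\epsilon>0$ such that $(Z,\Delta+\epsilon\Theta)$ is klt for every effective $\Q$-Cartier $\Theta\le p^*A_T-K_Z$.}

\smallskip\noindent\textbf{Semipositivity.}
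\emph{Let $(X,\Delta)$ be a projective lc pair with a morphism to $\PP^1$, with fibre $F$. If a line bundle is $\Q$-linearly equivalent to $m(K_X+\Delta+2F)$ with $m\ge1$, then its direct image is globally generated.}

\smallskip
We fix a small absolute constant $\eta>0$, with $1/\eta$ an integer.

\subsection{Types}
Let $X$ be a smooth projective threefold dominating the source and the target. We blow it up whenever convenient. Let $H,H'$ be the two plane classes, and put $\ell=H^2$ and $\ell'=H'^2$. For $z=(a,b)$ with $a,b>0$ rational, set
$$M_z=aH+bH',\qquad D_z=K_X+M_z .$$
Let $\Delta_z\sim_\Q M_z$ be a general divisor with small coefficients.

The region where $D_z$ is pseudo-effective is convex and stable under increasing $a$ or $b$. By \cite{BCHM}, its boundary from $(4,0)$ to $(0,4)$ is a rational polygonal line. For $z$ on this line, $(X,\Delta_z)$ has a terminal $\Q$-factorial minimal model $(Z,\Delta_z)$, with an Iitaka fibration $Z\to T$. We call $\dim T\in\{0,1,2\}$ the \textbf{type} of $z$.

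In types $0$ and $1$ we have
$$D_z\sim_\Q hF+N_z ,$$
where $N_z\ge0$ is supported exactly on the exceptional divisors over $Z$. In type $0$ we put $F=0$ and $h=0$. In type $1$, $F$ is the fibre of a pencil $t\colon X\to\PP^1$. The generic fibre $Z_t$ over $\C(t)$ is then a weak del Pezzo surface, because $-K_{Z_t}\sim_\Q\Delta_z$ is big and movable. Put $\theta=1+h$.

In type $2$, the general fibre $\Gamma$ is a rational curve with $M_z\cdot\Gamma=2$. If also $M_{z'}\cdot\Gamma=2$, then $D_{z'}-D_z$ is equivalent to a vertical divisor, so it lies between two multiples of $D_z$. Hence $z$ is interior to an edge, all of whose interior points have the same fibration. We call it a \textbf{conic edge}. Its ends have type at most $1$.

If $b<1/d_1$, the boundary point is $(4-bd_1,b)$ and $Z$ is the source. Symmetrically, $Z$ is the target near the other end. So we only need an arc on which $a,b\gtrsim1/d$. Intersecting $hF\le D_z$ with $\ell$ and with $\ell'$ gives
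\begin{equation}\label{theta}
\theta\lesssim d\min(a,b).
\end{equation}

\subsection{Charts}
Let $N^{h}_z$ be the reduced sum of the components of $N_z$ that dominate $T$.

\begin{lem}\label{chart}
Let $z$ have type at most $1$. There is a birational linear system $\cA$ of bounded dimension, contained in $|-mK_Z+cF|$ with $m\lesssim1$ and $c\lesssim\theta$, whose base point free class $A$ on $X$ satisfies
$$A^2\cdot F\lesssim1,\qquad A^3\asymp\theta,\qquad M_z+\theta F\lesssim A,\qquad K_X\cdot A^2\lesssim\theta .$$
In type $1$ it restricts to $|-3K_{Z_t}|$, and
\begin{equation}\label{upper}
A\lesssim D_z+M_z+N^h_z+\theta F .
\end{equation}
\end{lem}
\begin{proof}
In type $0$, $-K_Z$ is big and movable. Its ample model is a canonical Fano threefold, hence bounded. We take a bounded pluri-anticanonical system and apply \eqref{siu}.

Assume now that $z$ has type $1$. We first show that
\begin{equation}\label{vol}
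\operatorname{vol}(-K_Z+\theta F)\lesssim\theta .
\end{equation}
Let $\Theta\sim_\Q-K_Z-cF$ be effective. By boundedness, $(1-\eta)\Delta_z+\eta\Theta$ is klt on $Z_t$. On a log resolution, apply semipositivity to the positive horizontal part of its crepant pull-back. Pushing forward to $Z$ gives $2+(1-\eta)h-\eta c\ge0$, so $c\lesssim\theta$. Since $K_{Z_t}^2\le9$, subtracting fibres one at a time gives \eqref{vol}.

Next, $(Z_t,(1+\eta)\Delta_z)$ is $\frac12$-lc. So on the generic fibre,
$$G=K_X+(1+\eta)\Delta_z+\tfrac12N_z^h+2F$$
is the sum of $-\eta K_{Z_t}$ and of an effective exceptional divisor. With $m=3/\eta$, consider the integral divisor
$$-3K_X+\big\lceil m(1+\eta)N_z+\tfrac m2N_z^h\big\rceil+\big\lceil m(1+\eta)h+2m\big\rceil F .$$
It is $\Q$-linearly equivalent to $mG$ plus a divisor with coefficients in $[0,1)$, so semipositivity applies to it. Its global sections therefore contain a basis of $H^0(Z_t,-3K_{Z_t})$. Multiply this basis by $|F|$ and by a free pencil in $|\lceil\theta\rceil F|$. This defines $\cA$. Its pushforward to $Z$ has the required class, so \eqref{vol} gives $A^3\asymp\theta$ and $M_z\cdot A^2\lesssim\theta$. Then \eqref{siu} gives $M_z\lesssim A$. The curve $A^2$ has degree $O(1)$ over $\PP^1$ and $A$-degree $O(\theta)$. So its genus is $O(\theta)$, and adjunction bounds $K_X\cdot A^2$.

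Finally, semipositivity for large multiples of $G$ gives a nef class $P\le G$ with $P^2\cdot F\ge\eta^2$. Then $(P+\theta F)^3\gtrsim\theta$, while $A\cdot(P+\theta F)^2\lesssim\theta$ by \eqref{vol}. So $A\lesssim P+\theta F$, which implies \eqref{upper}.
\end{proof}

We call $\cA$ the \textbf{chart} at $z$. Its image is bounded of height $\theta$. We have $H\cdot A^2\lesssim\theta/a\lesssim d$, hence $A\cdot H^2\lesssim d^2$ by the Khovanskii--Teissier inequality, and likewise for $H'$. So all charts have degree $d^{O(1)}$ with respect to one another.

Two charts are \textbf{close} if, at cost $d$, one obtains a hypersurface with function field $\KK$ and expressions for both charts on it. If one of two close charts is known in the coordinates of the source, then so is the other, at cost $d$.

\subsection{Nodes}
Two boundary points are \textbf{nearby} if their coordinates differ by factors of at most $1+\eta$. Choose $O(\ln d)$ rays from the origin which cover our arc, with consecutive slopes in ratio at most $1+\eta$. We can take slopes $p'/p$ with $p,p'$ integers and $\min(p,p')\lesssim1$. These rays meet the boundary in the \textbf{ray points}.

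The \textbf{nodes} are the ray points of type at most $1$, and the ends of the conic edges that contain a ray point in their interior. There are $O(\ln d)$ nodes. Two consecutive nodes are either nearby or the two ends of a conic edge.

\begin{lem}\label{nodes}
\begin{enumerate}
\item If $z$ is a ray point, then $\nu M_z$ is integral for some integer $\nu\lesssim1/\min(a,b)$.
\item Let $z,z'$ be nearby points of type at most $1$, with $h\ge1$ at $z$. Then $z'$ has type $1$ and the same pencil as $z$.
\end{enumerate}
\end{lem}
\begin{proof}
The general fibre of $Z\to T$ is bounded. So it is connected by general complete intersection curves $c$ with $D_z\cdot c=0$ and $M_z\cdot c=-K_X\cdot c\lesssim1$. At a ray point, write $M_z=(pH+p'H')/\nu_0$. Then $\nu_0=(pH+p'H')\cdot c/(-K_X\cdot c)$ has bounded denominator, which gives (1). For (2), take such curves for $z'$. Then $hF\cdot c\le D_z\cdot c\le\eta M_{z'}\cdot c<1$, so $F\cdot c=0$.
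\end{proof}

\subsection{Auxiliary models}\label{models}
We attach a model $Y$ to each node $z$.

\emph{If $h<1$}, then $Z$ is bounded and $(Z,(1+\eta)\Delta_z)$ is $\frac12$-lc. Let $Y\to Z$ extract exactly the divisors of discrepancy at most $0$ for this pair \cite{BCHM}. This morphism is bounded. If $E$ is not a divisor on $Y$, its discrepancy $a_E$ over $Z$ exceeds $(1+\eta)\ord_E\Delta_z$. Since $Z$ has bounded index,
\begin{equation}\label{gap}
\ord_EN_z=a_E-\ord_E\Delta_z\gtrsim1+a_E .
\end{equation}

\emph{If $h\ge1$}, let $Y$ be the surface over $\C(t)$ obtained from $Z_t$ by blowing up all points, infinitely near ones included, where $\Delta_z$ has multiplicity at least $1/10$. There are $O(1)$ of them, because $\Delta_z^2\le9$. The surface $Y$ is bounded of height $\theta$. To see this, project to $\PP^2\times\PP^1$. As $M_z\lesssim A$, two general members of $|mM_z|$ become surfaces of bidegree $(O(m),O(m\theta))$. They have multiplicity at least $m/10$ along the image of the next point to be blown up. So this point has height $O(\theta)$ by B\'ezout's theorem, and we conclude by induction.

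In both cases, let $z'$ be nearby, with minimal model $Z'$. Every divisor exceptional over $Y$ then has positive discrepancy for $\Delta_{z'}$. So it lies in the stable base locus of $D_{z'}$, and it is contracted on $Z'$. In other words, \emph{every divisor of $Z'$ is a divisor of $Y$}. When $h\ge1$, this refers to horizontal divisors.

\begin{lem}\label{ram}
Let $\psi$ be a generically finite morphism from $X$ to a smooth threefold, which contracts no divisor of $Y$. If $h<1$, assume that $\psi$ is bounded. If $h\ge1$, assume that $\psi=(t,s,y)$ maps to $(\PP^1)^3$ and is bounded of height $\theta$. Then the $\psi$-exceptional part $\Lambda$ of the ramification divisor $R_\psi$ satisfies $\Lambda\lesssim D_z$.
\end{lem}
\begin{proof}
If $h<1$, the ramification divisor is bounded on a bounded resolution of $Z$. So $\ord_ER_\psi\lesssim1+a_E$, and \eqref{gap} concludes.

Let $h\ge1$. Take three general linear projections $Y\to\PP^2$. They give morphisms $p_j\colon X\to\PP^2\times\PP^1$, with ramification divisors $R_j$. Put $B_j=p_{j*}R_j$ and $\Theta_j=p_{j*}\Delta_z$; their bidegrees are $(O(1),O(\theta))$. A general projection is unramified at the base points of $\Delta_z$ and separates them. So $\Theta_j$ has multiplicities less than $1/4$ on the generic fibre.

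Below, $\Sigma$ denotes a sum of $O(\theta)$ fibres of $t$, enlarged when necessary. Fix a divisor $E$ on $X$, and put $r_j=\ord_ER_j$. We use two estimates.
\begin{enumerate}
\item[(a)] The curves $p_j^{-1}(B_j)$ have no common point on $Y$. By elimination, $\min_j\ord_Ep_j^*B_j\le\ord_E\Sigma$.
\item[(b)] Let $\Theta\ge0$ have bidegree $(O(1),O(\theta))$, and multiplicities less than $1$ on the generic fibre. Then $\ord_Ep_j^*\Theta\le1+r_j+\ord_E\Sigma$. Indeed, by Nadel vanishing \cite[\S9.4]{La}, the multiplier ideal of $\Theta$ is generated in bidegree $(O(1),O(\theta))$. It is trivial on the generic fibre. The resultant of three general generators is thus a non-zero form in $t$, of degree $O(\theta)$, in this ideal.
\end{enumerate}

The divisor $N_z-R_j-\Delta_z+p_j^*(B_j+\Theta_j)$ is numerically a pull-back by $p_j$, and its non-exceptional part is effective. By the negativity lemma it is effective. Choose $j$ as in (a), and apply (b) to $4\Theta_j$. We get
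$$\ord_EN_z\ge\tfrac34r_j-\tfrac14-2\ord_E\Sigma,\qquad\text{hence}\qquad r_j\lesssim\ord_E(N_z+\Sigma).$$
The divisor $R_\psi-R_j$ is $p_j$-nef. By the negativity lemma again, $p_j^*p_{j*}R_\psi-R_\psi+R_j$ is effective. Applying (b) to a small multiple of $p_{j*}R_\psi$ gives $\ord_ER_\psi\lesssim1+r_j+\ord_E\Sigma$.

Now let $E$ be $\psi$-exceptional. Then $E$ is not a curve on $Y$. So either $E$ is $p_j$-exceptional and $r_j\ge1$, or $E$ lies in one of $O(\theta)$ fibres of bad reduction. Therefore $\Lambda\lesssim N_z+\Sigma\lesssim D_z$.
\end{proof}

\section{Short steps}
\summary{We pass from a node to a nearby node at cost $d$.}

\begin{pro}\label{short}
The charts $\cA,\cA'$ at two nearby nodes $z,z'$ are close.
\end{pro}
\begin{proof}
Suppose first that $h,h'<1$. Then $Y$ is bounded and $Y\dashrightarrow Z'$ extracts no divisor. So $h^0(Y,k\cA')\le h^0(Z',k\cA')\lesssim1$ for bounded $k$, and Lemma~\ref{RR} applies.

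By symmetry we may now assume $h\ge1$. Then $z'$ has the same pencil, and the surface $Y$ dominates $Z'_t$. Extend $Y$ to a normal threefold of height $O(\theta)$, finite over $\PP^2\times\PP^1$. It has $O(\theta)$ bad fibres, so by \S\ref{bounded} Lemma~\ref{RR} applies with $c\lesssim\theta$. On the generic fibre, the complete system of $k\cA'$ has bounded dimension. Subtracting fibres bounds its dimension on the threefold by $O(1+A'\cdot A^2)$. It remains to prove that $A'\cdot A^2\lesssim d$. We claim that
\begin{equation}\label{small}
A'\lesssim\nu\,(D_w+M_{z'}+\theta'F)
\end{equation}
for a ray point $w$ nearby $z'$, where $\nu$ is given by Lemma~\ref{nodes}. Granting this, Lemma~\ref{chart} and \eqref{theta} give $A'\cdot A^2\lesssim\nu(\theta+\theta')\lesssim d$.

If $z'$ is a ray point, take $w=z'$. The surface $Z'_t$ is smooth, so $\nu N_{z'}$ has integral horizontal coefficients. Hence $N^h_{z'}\le\nu D_{z'}$, and \eqref{small} follows from \eqref{upper}.

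Otherwise $z'$ is an end of a conic edge, with conic $\Gamma$, and this edge contains a nearby ray point $w$. Since $D_{z'}\cdot\Gamma=0$, the conics lie in the fibres of $t$, and $A'\cdot\Gamma\le6$. On the geometric generic fibre, the minimal model of $D_w$ is a smooth conic bundle, on which $D_w\equiv\beta\Gamma$ with $\beta>0$. Intersecting with a section shows that $\beta\ge1/\nu$. By semipositivity there is a nef class $P\le D_w+2F$ with $P|_F\equiv\beta\Gamma$. We have $P\cdot A'^2\lesssim\theta'$ and $P\cdot A'\cdot F\lesssim\beta$. The Hodge index theorem on the surface $A'$ then gives
$$P^2\cdot A'\le2\,(P\cdot A'^2)(P\cdot A'\cdot F)\lesssim\beta\theta' .$$
Put $\rho=\theta'(1+\beta^{-1})$ and $P'=M_{z'}+\beta^{-1}P+\rho F$. Then $A'\cdot P'^2\lesssim\rho$. Also $P'^3\gtrsim\rho$, because $M_{z'}\cdot\Gamma=2$. By \eqref{siu}, $A'\lesssim P'$, and this gives \eqref{small}.
\end{proof}

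\section{Conic edges}
\summary{A conic edge also costs $d$, unless it crosses the diagonal $a=b$.}

\subsection{Coordinates on the base}
Consider a conic edge whose ends $z_0,z_1$ are nodes, with $a_0\ge a_1$ and $b_0\le b_1$. Let $\pi\colon X\to S$ be its fibration. We index by $i$ the objects attached to $z_i$, and omit $\pi^*$ from the notation.

The general conic $\Gamma$ avoids $N_{z_i}$ and has bounded degree in the chart $\cA_i$. By \S\ref{bounded}, $\C(S)=\C(s_i,t_i)$, where $s_i,t_i$ are bounded of height $\theta_i$ in this chart. If $h_i\ge1$ we take for $t_i$ the pencil of $z_i$. Put
$$G_i=[s_i]+\lceil\theta_i\rceil[t_i]\lesssim A_i .$$
The nef class $\pi_*(A_i^2+A_iM_i)$ has degree $O(1)$ on $[t_i]$ and degree $O(\theta_i)$ on $[s_i]$. Hence
\begin{equation}\label{push}
\pi_*(A_i^2+A_iM_i)\lesssim G_i .
\end{equation}

The \textbf{test curves} are $\ell$, $\ell'$, $A_0G_0$, $A_1G_1$ and $R=A_1[t_1]$. We have $M_1\le(b_1/b_0)M_0$ and $M_0\le(a_0/a_1)M_1$. With \eqref{theta} and adjunction, this gives for every test curve $c$
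\begin{equation}\label{test}
\|c\|:=(M_0+M_1)\cdot c+\max(K_X\cdot c,0)\lesssim d .
\end{equation}
More precisely, $\|\ell\|\lesssim b_1d$ and $\|R\|\lesssim a_0/a_1$.

\begin{lem}\label{hodge}
Every test curve $c$ satisfies $A_i\cdot c\lesssim\|c\|+G_i\cdot c$.
\end{lem}
\begin{proof}
Resolve the main component of $X\times_Sc$. We get a ruled surface with a section $c$. The normal bundle of this section is the tangent bundle of the foliation by conics, so
$$-c^2\le K_X\cdot c+2([s_i]+[t_i])\cdot c .$$
Let $u,v$ be the pull-backs of $A_i,M_i$, scaled to have degree $1$ on the fibres. The Hodge index theorem gives $(u-2v+c)^2\le0$. Since $u$ and $v$ are nef, $2u\cdot c\le4u\cdot v+4v\cdot c-c^2$. Finally $u\cdot v\lesssim G_i\cdot c$ by \eqref{push}.
\end{proof}

\subsection{Crossing the edge}

\begin{pro}\label{conic}
Either the charts $\cA_0$ and $\cA_1$ are close, or the edge crosses the diagonal and
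\begin{equation}\label{middle}
A_i\cdot c\lesssim d\quad\text{and}\quad G_i\cdot c\lesssim d\qquad\text{for $i=0,1$ and all test curves $c$.}
\end{equation}
\end{pro}
\begin{proof}
\textbf{Step 1. A known model.}
Let $Y$ be the auxiliary model at $z_1$. If $h_1\ge1$, let $S_1=\PP^1\times\PP^1$, with coordinates $s_1,t_1$. If $h_1<1$, let $S_1$ be a bounded blow-up of this surface on which no divisor of $Y$ maps to a point. Let $y$ be a general pencil of sufficiently ample hypersurface sections of $Y$, of bounded degree. Then $\psi=(\pi,y)\colon X\to S_1\times\PP^1$ contracts no divisor of $Y$. Lemma~\ref{ram} gives $\Lambda\lesssim D_{z_1}$, so $\Lambda\cdot c\lesssim\|c\|$.

Let $\widetilde S\to S_1$ resolve the base points of the images of the five families of test curves. The divisor $\Lambda-\pi^*K_{\widetilde S/S_1}$ is effective. So the number of blow-ups is at most $\sum_c\Lambda\cdot c\lesssim d$.

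Let $\widetilde Y$ be the normalization of $\widetilde S\times\PP^1$ in $\KK$. It is a smooth conic bundle outside $O(d)$ curves of $\widetilde S$, and it has $O(1)$ divisors over each of them. The function $y$ completes the frames of these curves. By Lemma~\ref{RR}, the chart $\cA_0$ costs $d+h^0(\widetilde Y,k\cA_0)$, for some $k\lesssim1$.

\smallskip\noindent\textbf{Step 2. Comparison with $X$.}
Divide a section of $k\cA_0$ on $\widetilde Y$ by the $k$-th power of a general member of $\cA_0$. Over the generic point of a curve of $\widetilde S$, the poles of the quotient are bounded by the pull-back of a horizontal divisor of $\widetilde S\times\PP^1$. This divisor has bounded degree on the fibres, hence bounded multiplicities. Let $E\subset X$ lie over that curve and be exceptional over $\widetilde Y$. The order of the pole along $E$ is then $\lesssim1+\ord_ER_\psi\le2\ord_E\Lambda$. Therefore
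$$H^0(\widetilde Y,k\cA_0)\subset H^0(X^\circ,L),\qquad L=kA_0+C\Lambda,$$
where $X^\circ$ is the preimage of the complement of a finite subset of $\widetilde S$. From now on, $h^0$ is taken on $X^\circ$. This open set contains the general test curves, and the surfaces swept out by the conics that meet them.

\smallskip\noindent\textbf{Step 3. Counting sections.}
The divisor $L$ has bounded degree on $\Gamma$. Let $L^*$ be any divisor with this property, and let $\gamma$ be a general member of $|G_i|$ or of $|[t_i]|$. Subtracting conics one at a time shows that $L^*$ has $O(1+\max(L^*\cdot A_i\gamma,0))$ independent sections on the surface $\pi^{-1}(\gamma)$.

By Lemma~\ref{hodge}, we can choose a constant $C'$ such that $L'=L-C'G_0$ satisfies $L'\cdot c\lesssim\|c\|$ for all test curves. Also $L\cdot A_0G_0\lesssim\theta_0+\|A_0G_0\|\lesssim d$. Hence
\begin{equation}\label{drop}
h^0(L)\le h^0(L')+O(d),\qquad h^0(L')\le h^0(L'-G_i)+O(d).
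\end{equation}
Now subtract fibres of $t_1$ from $L'$. Each subtraction removes $O(1+\|R\|)$ sections and lowers the degree on $\ell$ by at least $1$. So
$$h^0(L')\lesssim(1+\|R\|)(1+\|\ell\|)\lesssim d\,b_1/a_1 .$$
If $b_1\le a_1$, the charts are therefore close. If $a_0\le b_0$, they are close by the symmetry between source and target.

In the remaining case the edge crosses the diagonal. If $h^0(L'-G_i)=0$ for some $i$, the charts are close by \eqref{drop}. Otherwise $G_i\cdot c\le L'\cdot c\lesssim d$ for both $i$, and Lemma~\ref{hodge} gives \eqref{middle}.
\end{proof}

\section{The middle edge}
\summary{At most one edge crosses the diagonal. We show that its extra parameters are linear, and finish the proof of Theorem~\ref{param}.}

We keep the notation of the last section, and assume \eqref{middle}.

\subsection{A small isomorphism}
Put $G=G_0+G_1$, so that $G^2\lesssim d$ on the base. Take for $S$ the minimal common resolution of the coordinates $(s_0,t_0)$ and $(s_1,t_1)$. It involves $O(d)$ blow-ups, so the change of coordinates costs $d$.

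Each chart presents the generic fibre of $\pi$ as a plane conic $Q_i$ over $\C(S)$, bounded of height $\theta_i$. Its coefficients are sections of a bounded multiple of $G_i$, and its hyperplane class $B_i$ is $\lesssim A_i$. The identity of $\KK$ is an isomorphism $j\colon Q_0\to Q_1$, which may have many parameters.

\begin{lem}\label{ref}
Some isomorphism $j'\colon Q_0\to Q_1$ costs $d$. The matrices of $j$ and $j'$ have degree $O(d)$ in both systems of coordinates.
\end{lem}
\begin{proof}
Let $W\to S$ be a smooth projective model of $Q_0\times Q_1$, on which $B=B_0+B_1$ is base point free. We can arrange that $W$ is a smooth quadric bundle over an open subset $S\setminus\Xi$ of $\mathbb A^2$, where $\Xi\cdot G\lesssim d$.

Let $\mathcal G\subset W$ be the graph of an isomorphism. Its matrix is a rational function of bounded degree of the Chow form of the graph. So its entries are sections of a divisor $J$ on $S$ with $J\cdot G\lesssim\mathcal G\cdot B^2G$. Moreover $h^0(S,J)\le(1+J\cdot G/G^2)(1+J\cdot G)$. For the graph of $j$, we have $\mathcal G\cdot B^2G\lesssim(A_0+A_1)^2G\lesssim d$, by \eqref{push} and \eqref{middle}. We look for a graph with $\mathcal G\cdot B^2G\lesssim G^2$.

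In fact $\Xi\cdot G\lesssim G^2$, because $\Xi$ consists of the two discriminants, two rulings and exceptional curves. Twice the graph of $j$ is linearly equivalent to $B$ plus a divisor lying over $\Xi$. Reducing the latter modulo $2$, we find an integral divisor $\mathcal L$ with $2\mathcal L\sim B+V$, where $V$ is reduced and lies over $\Xi$. Then
$$K_W+3\mathcal L+3G\equiv K_W+\tfrac32V+(\tfrac32B+G)+2G ,$$
and $\frac32B+G$ is nef and big. Represent $2G$ by an average of members of $|G|$ through a general point of $S$. The fibre over this point is then a connected component of the multiplier subscheme. By Nadel vanishing, the sections of $K_W+3\mathcal L+3G$ restrict onto those of $\mathcal O(1,1)$ on this fibre. The horizontal part of a general member is therefore the graph of an isomorphism $j'$.

The numbers $B^3G$ and $V\cdot B^2G$ are $O(G^2)$. So is $K_W\cdot B^2G$, by adjunction, because the curve $B^2G$ is a cover of $G$ of bounded degree with $O(G^2)$ branch points. Thus $J\cdot G\lesssim G^2$ for $j'$, and $h^0(S,J)\lesssim G^2\lesssim d$.
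\end{proof}

\subsection{A linear family}
Assume that $\cA_0$ is known on the source and $\cA_1$ on the target. The automorphisms of $Q_0$ are given by the invertible elements $\gamma$ of its even Clifford algebra. We write $\gamma$ as a quadruple of polynomials in $s_0,t_0$. Let $f_\gamma$ be the Cremona map obtained by using $j'\circ\gamma$ in place of $j$. Then $f=f_{\gamma_0}$, where $\gamma_0$ has coprime entries of degree $O(d)$.

\begin{lem}\label{linear}
At cost $d$ one obtains a vector space of quadruples, containing $\gamma_0$, whose general element $\gamma$ gives a map $f_\gamma$ of the same bidegree as $f$.
\end{lem}
\begin{proof}
Parametrize $Q_0$ over a quadratic extension of $\C(S)$, with coordinate $y$. Then $\gamma$ becomes a $2\times2$ matrix, and
$$f_\gamma=[\phi_0(u,v):\dots:\phi_3(u,v)],\qquad (u,v)=\gamma\cdot(y,1),$$
where the $\phi_i$ are known binary forms with no common root. We may assume that none of them is divisible by $v$. For each prime divisor $E$ of the source, extend $\ord_E$ to $\overline\KK$ and put $m_E(\gamma)=\min_i\ord_E\phi_i(u,v)$. Up to a factor independent of $\gamma$, the quadruple above is defined over $\KK$. Hence
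$$\deg f-\deg f_\gamma=\sum_E\big(m_E(\gamma)-m_E(\gamma_0)\big)\deg E .$$
So it suffices to ensure that $m_E(\gamma)\ge m_E(\gamma_0)$ for all $E$. If $E$ dominates $S$, equality holds for every invertible $\gamma$.

Call $E$ \emph{ordinary} if it is birationally the preimage, in the conic bundle $Q_0$, of a curve $w\subset\mathbb A^2$ outside the discriminant. The other vertical divisors divide a known polynomial of degree $O(A_0\cdot\ell)=O(d)$. For ordinary $E$, trivialize the conic along $w$. Then $m_E(\gamma)$ is, up to a constant, the Gauss valuation of the forms $\phi_i\circ\gamma$. It is minimal at $\gamma_0$, unless $\gamma_0$ is not invertible along $w$ and the $\phi_i$ acquire a common root along $w$. The first condition leaves $O(d)$ curves $w$. The second shows that they divide a known resultant. So only $O(d)$ divisors $E$ remain, and they have known frames.

For each remaining $E$ and each $i$, choose a root $\rho$ of $\phi_i$ for which $\ord_E(u-\rho v)$ is largest at $\gamma_0$. Require that $\ord_E(u-\rho v)$ and $\ord_Ev$ be at least as large at $\gamma$ as at $\gamma_0$. These conditions are linear in $\gamma$, and they cost $1$. For any other root $\rho'$ of $\phi_i$, the identity
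$$u-\rho'v=(u-\rho v)+(\rho-\rho')v$$
and the choice of $\rho$ show that $\ord_E(u-\rho'v)$ does not decrease either. Hence $m_E(\gamma)\ge m_E(\gamma_0)$.

The inverse of $\gamma$ is proportional to its conjugate, which is linear in $\gamma$. So the same argument applies to $f_\gamma^{-1}$. The non-ordinary divisors of the target are again $O(d)$ in number, because $A_1\cdot\ell'\lesssim d$ and because $j'$ and the change of coordinates have degree $O(d)$.

Among quadruples of degree at most $\deg\gamma_0$, we have thus cut out a vector space on which neither degree increases. It contains $\gamma_0$. By semicontinuity, its general element has the bidegree of $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{param}}
The first node has the source as its minimal model, and the last node has the target. By Propositions~\ref{short} and~\ref{conic}, consecutive nodes have close charts, except possibly across one conic edge, which then satisfies \eqref{middle}.

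If there is no exception, we obtain $f$ in $O(\ln d)$ steps of cost $d$. Otherwise we obtain in this way $\cA_0$ on the source and $\cA_1$ on the target. We then apply Lemmas~\ref{ref} and~\ref{linear}, and take for $\lambda$ the coordinates of $\gamma$ in the resulting vector space.

In both cases we have composed $O(\ln d)$ polynomial maps of degree $d^{O(1)}$. Each has $O(d)$ parameters and comes from a list of length $d^{O(d)}$. This gives the stated bounds, and completes the proofs of Theorems~\ref{A} and~\ref{B}. \qed

\section{Questions}\label{questions}

\subsection{The logarithms}
Theorem~\ref{A} leaves a factor $(\ln d)^3$ between the two exponents. Is $\ln N_{\le d}$ of order $d$, or of order $d\ln d$?

\subsection{Fixing only one degree}
When only $\deg f$ is fixed, the degree of the inverse may be as large as $(\deg f)^2$, and it may jump in families. Neither bound of Theorem~\ref{A} transfers directly to that count. Does it have the same exponent?

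\subsection{Other groups}
What is the algebraic growth of $\Bir(\PP^n)$ for $n\ge4$, and of the group of polynomial automorphisms of $\mathbb A^3$?

\end{document}
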